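\documentclass[prl,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{booktabs}
\begin{document}

\title{Exact ceiling on Fano-like interference peaks and its consequences for $Y(4260)$ and $Y(4360)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the exact upper limit on a cross section built from resonances of given masses and widths and a polynomial continuum. This ceiling is fixed by the cross section at a few other energies. It holds for all couplings, all phases and any number of incoherent components, and it bounds the $\chi^2$ of every possible fit from below. In $e^+e^-\to\pi^+\pi^-J/\psi$, the states $\psi(4040)$, $\psi(4160)$, $\psi(4415)$ and an arbitrary cubic continuum give at most $66.8\pm3.5$ pb at 4226 MeV, where BESIII measures $85.1\pm1.5$ pb. Together with the $\pi^0\pi^0J/\psi$ data, every such fit has $\chi^2>100$. A quadratic continuum with a $D_1\bar D$ cusp of arbitrary strength leaves $\chi^2\ge50$. Replacing $\psi(4160)$ by any pole below 4200 MeV, of any width, leaves $\chi^2\ge32$. The narrow core of $Y(4260)$ is thus not a Fano-like effect of the established charmonia for any of these backgrounds, whereas earlier conclusions rested on fits with selected ones. For $Y(4360)$ the outcome depends on the width of $\psi(4415)$.
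\end{abstract}

\maketitle

{\it INTRODUCTION.---}Two decades of $e^+e^-$ experiments have produced more vector structures between 4.0 and 4.7 GeV than the charmonium family can easily hold (see Ref.~\cite{review} for a review). It is therefore important to know which peaks signal new singularities of the amplitude, and which arise from the interference of known ingredients.

The question first arose for $Y(4260)$ \cite{BaBar1} and $Y(4008)$ \cite{Belle} in $\pi^+\pi^-J/\psi$, and for $Y(4360)$ in $\pi^+\pi^-\psi(3686)$ \cite{BaBar2}. Extending Ref.~\cite{CHL}, Chen, Liu, Li and Ke \cite{CLLK} fitted all three by a Fano-like interference \cite{Fano} of $\psi(4160)$ and $\psi(4415)$ with a continuum, and concluded that none is a genuine resonance. BESIII later resolved $Y(4260)$ into a narrow $Y(4220)$ and a broad $Y(4320)$, and did not confirm $Y(4008)$ \cite{BES17,BES20,BES22}. Keeping the continuum of Ref.~\cite{CLLK}, Chen, Liu and Matsuki \cite{CLM} found that interference can replace $Y(4320)$ but not $Y(4220)$, whose inclusion improves $\chi^2/{\rm n.d.f.}$ from $205/157$ to $118/153$. Coupled-channel fits also contain a pole near 4.23 GeV, although they disagree about further ones \cite{Detten,Nakamura,Dong}. As a way to exclude interference, however, fits have four weaknesses:

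(1) The continuum is unknown, and a poor fit rejects only the shape that was tried. One of the two continua in Ref.~\cite{CLLK} itself peaks at 4.39 GeV, underneath $Y(4360)$.

(2) Breit-Wigner fits usually use a single complex amplitude, although a three-body cross section is an incoherent sum over many partial waves.

(3) The fits are nonlinear and have multiple solutions \cite{Bukin,BaiChen}. A numerical search does not prove that no better minimum exists.

(4) The result can depend on the disputed parameters of $\psi(4160)$ \cite{PengLiu} and on the nearby $D_1\bar D$ threshold.

In this work, we replace the fit by an inequality. We determine how high an interference peak can be, and we turn a violation of this ceiling into a lower bound on $\chi^2$ for a whole family of models. The tools are classical. Triangle inequalities between amplitudes are familiar from isospin analyses \cite{GL}. The duality that shows our bound to be optimal is standard in optimal recovery \cite{MR}, and the rational form of the amplitude underlies the work on multiple solutions \cite{Bukin,BaiChen}. The existence of $Y(4220)$ is not a new claim. What is new, to our knowledge, is the ceiling on line shapes, its extension to a cusp and to a pole of unknown position, and the exclusions that follow. All numbers below were evaluated by hand from closed formulas and published tables.

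{\it FANO-LIKE INTERFERENCE CEILING FOR $Y(4260)$ AND $Y(4360)$.---}With $E=\sqrt s$, we write the amplitude for $N$ resonances and a continuum of degree $n$ as
\begin{equation}
{\cal A}(E)=\sum_{j=1}^{N}\frac{a_j}{E-z_j}+\sum_{m=0}^{n}b_mE^m,\qquad \sigma=\|{\cal A}\|^2 .
\label{amp}
\end{equation}
Here $z_j=M_j-i\Gamma_j/2$ with $\Gamma_j>0$. The coefficients $a_j$ and $b_m$ are arbitrary complex vectors of any dimension. Their components label mutually incoherent contributions, such as helicities, partial waves or a noninterfering background. Polynomial numerators of degree up to $n+1$ are included in this form. Anything else, such as the rest of a phase-space factor, is treated as a remainder in Eq.~(\ref{rem}) below.

Put $K=N+n+1$ and $D(E)=\prod_j(E-z_j)$. Then ${\cal A}=P/D$, where $P$ is an arbitrary vector polynomial of degree at most $K-1$. For distinct real energies $E_0,\dots,E_K$ define
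\begin{equation}
w_i=\frac{D(E_i)}{\prod_{l\ne i}(E_i-E_l)},\qquad \lambda_i=\left|\frac{w_i}{w_0}\right| .
\label{w}
\end{equation}
By Lagrange's formula, $\sum_iw_i{\cal A}(E_i)$ is the coefficient of $E^K$ in the polynomial that interpolates $P$ at these $K+1$ points. That polynomial is $P$ itself, so
\begin{equation}
\sum_{i=0}^{K}w_i\,{\cal A}(E_i)=0 .
\label{sum}
\end{equation}
With $\sigma_i=\sigma(E_i)$, the triangle inequality gives the ceiling
\begin{equation}
\sqrt{\sigma_0}\ \le\ U\equiv\sum_{i=1}^{K}\lambda_i\sqrt{\sigma_i}\,.
\label{ceil}
\end{equation}
No coupling, phase or continuum parameter appears in it.

The ceiling is reached. The $K$ values ${\cal A}(E_i)=-(w_0/w_i)\lambda_i\sqrt{\sigma_i}$, $i\ge1$, have moduli $\sqrt{\sigma_i}$ and determine a one-component $P$. Equation~(\ref{sum}) then gives ${\cal A}(E_0)=U$.

Nor is there a better bound when more points are known. Suppose that $\sigma(E_i)\le s_i$ at any finite set of at least $K$ energies other than $E_0$. Then {\it the largest possible $\sqrt{\sigma_0}$ equals the smallest value of $\sum_i\lambda_i\sqrt{s_i}$ over all subsets of $K$ energies.} Each subset gives an upper bound by Eq.~(\ref{ceil}). For the converse, maximize $P(E_0)$ over real scalar polynomials with $|P(E_i)|\le|D(E_i)|\sqrt{s_i}$. By linear-programming duality, the maximum equals the minimum of $\sum_i|u_i||D(E_i)|\sqrt{s_i}$ over real $u_i$ obeying $\sum_iu_iE_i^m=E_0^m$ for $m=0,\dots,K-1$. This minimum is attained at a basic solution, which has at most $K$ nonzero entries. On $K$ points the only solution is given by the Lagrange coefficients, for which $|u_i||D(E_i)|=\lambda_i|D(E_0)|$. This proves the statement.

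Three extensions will be needed. The first adds an $S$-wave threshold cusp $c\,k(E)$, where $k(E)=\sqrt{E_b-E}$, ${\rm Im}\,E_b<0$, the root is the principal one, and $c$ is an arbitrary vector. Provided $\sum_iw_ik(E_i)\ne0$, replace
\begin{equation}
w_i\to(E_i-\zeta)\,w_i,\qquad
\zeta=\frac{\sum_iw_iE_ik(E_i)}{\sum_iw_ik(E_i)} .
\label{cusp}
\end{equation}
The new weights annihilate $k$ by the choice of $\zeta$. They also annihilate the $N$ poles and any continuum of degree $n-1$, because multiplying such an amplitude by $E-\zeta$ gives one of the form (\ref{amp}). Hence, for $\zeta\ne E_0$, Eqs.~(\ref{sum}) and (\ref{ceil}) hold with the new weights. A cusp of any strength costs one degree of the continuum.

The second extension removes the need to know one of the poles, $z=M-i\Gamma/2$. Write $\lambda_i=\tilde\lambda_i|E_i-z|/|E_0-z|$, where $\tilde\lambda_i$ does not depend on $z$. Fix a mass $M_c<E_0$ and choose $p_1,\dots,p_K>0$ with
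\begin{equation}
\sum_ip_i=1,\qquad \sum_ip_i(E_i-M_c)^2\le(E_0-M_c)^2 .
\label{p}
\end{equation}
The Cauchy-Schwarz inequality gives $\sum_ip_i(E_i-M_c)\le E_0-M_c$. Since
\[
|E-z|^2=(E-M_c)^2+2(M_c-M)(E-M_c)+|M_c-z|^2,
\]
it follows that $\sum_ip_i|E_i-z|^2\le|E_0-z|^2$ whenever $M\le M_c$. Applying the Cauchy-Schwarz inequality to Eq.~(\ref{ceil}) now yields
\begin{equation}
\sigma_0\le\sum_{i=1}^{K}\frac{\tilde\lambda_i^2}{p_i}\,\sigma_i
\quad\mbox{for all $M\le M_c$ and all $\Gamma>0$.}
\label{mass}
\end{equation}

The third extension adds an arbitrary function $F(E)$ to Eq.~(\ref{amp}). The left side of Eq.~(\ref{sum}) then equals $\sum_iw_iF(E_i)$, so
\begin{equation}
\Big\|\sum_{i=0}^{K}\frac{w_i}{w_0}F(E_i)\Big\|\ \ge\ \sqrt{\sigma_0}-U .
\label{rem}
\end{equation}
Any excess over the ceiling thus measures what the model lacks.

To compare with measurements $\hat\sigma_i\pm\delta_i$, let $\hat U$ be the value of $U$ computed from them. The Cauchy-Schwarz inequality turns Eq.~(\ref{ceil}) into
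\begin{equation}
\sigma_0\le\sum_{i=1}^{K}\mu_i\sigma_i,\qquad \mu_i=\hat U\lambda_i/\sqrt{\hat\sigma_i}\,.
\label{lin}
\end{equation}
This holds for every amplitude of the family, and its right side equals $\hat U^2$ at the measured values. Equation~(\ref{mass}) has the same form, with $\mu_i=\tilde\lambda_i^2/p_i$. Any sum of such inequalities reads $\sum_ic_i\sigma_i\le0$. If the data give $\Delta=\sum_ic_i\hat\sigma_i>0$, then $\Delta\le\sum_ic_i(\hat\sigma_i-\sigma_i)$, and therefore
\begin{equation}
\chi^2\equiv\sum_i\frac{(\hat\sigma_i-\sigma_i)^2}{\delta_i^2}\ \ge\ \frac{\Delta^2}{\delta^2},
\qquad \delta^2=\sum_ic_i^2\delta_i^2 .
\label{chi}
\end{equation}
The bound applies to the global minimum of any fit that includes these points. It is unaffected by a common normalization error, since rescaling $\sigma$ does not leave the family.

\begin{table}[t]
\caption{Input cross sections in pb, with statistical errors. The energies of the samples at 4198.9, 4209.1, 4235.7 and 4266.8 MeV are taken from Ref.~\cite{BES21}.}
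\label{data}
\begin{tabular}{ccc}
\toprule
$E$ (MeV) & $\pi^+\pi^-J/\psi$ \cite{BES17} & $\pi^0\pi^0J/\psi$ \cite{BES20}\\
\midrule
3807.7 & $16.7\pm3.3$ & $11.11\pm3.87$\\
4007.6 & $16.0\pm1.1$ & $8.51\pm1.14$\\
4085.5 & $15.0\pm3.1$ & $8.96\pm3.04$\\
4188.6 & $15.5\pm3.8$ & \\
4198.9 & & $10.62\pm1.08$\\
4207.7 & $53.4\pm5.4$ & \\
4209.1 & & $22.12\pm1.57$\\
4217.1 & $60.3\pm5.7$ & \\
4226.3 & $85.1\pm1.5$ & $38.84\pm1.40$\\
4235.7 & & $40.88\pm2.04$\\
4258.0 & $59.5\pm1.4$ & $29.29\pm1.30$\\
4266.8 & & $25.51\pm1.48$\\
4415.6 & $12.1\pm0.6$ & $6.27\pm0.56$\\
4599.5 & $6.4\pm0.7$ & $2.15\pm0.52$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table*}[t]
\caption{Weights and ceilings, with energies in MeV and cross sections in pb. The entries are $\lambda_i$ of Eq.~(\ref{ceil}) for families I and II, and $\mu_i=\tilde\lambda_i^2/p_i$ of Eq.~(\ref{mass}) for family III. The error of a ceiling is $(\sum_i\mu_i^2\delta_i^2)^{1/2}$. The last column is $\Delta/\delta$ for that row alone.}
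\label{res}
\footnotesize
\begin{tabular}{ccc ccccccc ccc}
\toprule
 & & & \multicolumn{7}{c}{Weight at} & & & \\
Family & Mode & $(E_-,E_0,E_+)$ & $E_-$ & $E_+$ & 3807.7 & 4007.6 & 4085.5 & 4415.6 & 4599.5 & Ceiling & $\hat\sigma_0$ & Pull\\
\midrule
I & $\pi^+\pi^-$ & (4188.6, 4226.3, 4258.0) & 0.426 & 0.703 & 0.017 & 0.061 & 0.145 & 0.015 & 0.010 & $64.8\pm3.6$ & 85.1 & 5.2\\
 & $\pi^+\pi^-$ & (4207.7, 4226.3, 4258.0) & 0.556 & 0.479 & 0.008 & 0.027 & 0.060 & 0.008 & 0.005 & $66.8\pm3.5$ & 85.1 & 4.9\\
 & $\pi^+\pi^-$ & (4217.1, 4226.3, 4258.0) & 0.721 & 0.291 & 0.004 & 0.013 & 0.028 & 0.004 & 0.003 & $64.7\pm4.3$ & 85.1 & 4.5\\
 & $\pi^0\pi^0$ & (4198.9, 4226.3, 4258.0) & 0.468 & 0.600 & 0.012 & 0.042 & 0.096 & 0.012 & 0.008 & $27.7\pm1.2$ & 38.8 & 6.0\\
 & $\pi^0\pi^0$ & (4209.1, 4235.7, 4266.8) & 0.442 & 0.588 & 0.010 & 0.033 & 0.069 & 0.012 & 0.007 & $29.4\pm1.3$ & 40.9 & 4.8\\
\midrule
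II & $\pi^+\pi^-$ & (4188.6, 4226.3, 4258.0) & 0.510 & 0.596 & 0.058 & 0.137 & 0.258 & 0.010 & 0.016 & $71.6\pm4.6$ & 85.1 & 2.8\\
 & $\pi^+\pi^-$ & (4207.7, 4226.3, 4258.0) & 0.611 & 0.403 & 0.028 & 0.062 & 0.109 & 0.006 & 0.009 & $70.6\pm3.9$ & 85.1 & 3.5\\
 & $\pi^+\pi^-$ & (4217.1, 4226.3, 4258.0) & 0.757 & 0.244 & 0.014 & 0.030 & 0.050 & 0.003 & 0.005 & $66.5\pm4.6$ & 85.1 & 3.9\\
 & $\pi^0\pi^0$ & (4198.9, 4226.3, 4258.0) & 0.536 & 0.507 & 0.041 & 0.095 & 0.172 & 0.008 & 0.012 & $29.8\pm1.5$ & 38.8 & 4.3\\
 & $\pi^0\pi^0$ & (4209.1, 4235.7, 4266.8) & 0.511 & 0.490 & 0.038 & 0.081 & 0.135 & 0.009 & 0.014 & $32.4\pm1.5$ & 40.9 & 3.3\\
\midrule
III & $\pi^+\pi^-$ & (4207.7, 4226.3, 4258.0) & 0.609 & 0.615 & 0.023 & 0.084 & 0.195 & 0.027 & 0.025 & $74.3\pm3.5$ & 85.1 & 2.9\\
 & $\pi^+\pi^-$ & (4217.1, 4226.3, 4258.0) & 0.762 & 0.326 & 0.009 & 0.033 & 0.075 & 0.012 & 0.010 & $67.4\pm4.4$ & 85.1 & 3.8\\
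 & $\pi^0\pi^0$ & (4209.1, 4235.7, 4266.8) & 0.533 & 0.694 & 0.020 & 0.078 & 0.166 & 0.031 & 0.033 & $32.1\pm1.4$ & 40.9 & 3.5\\
\bottomrule
\end{tabular}
\end{table*}

We now apply these results to $Y(4260)$, using the data in Table~\ref{data}. The charged and neutral modes are treated separately, so isospin symmetry is not assumed. For $\psi(4040)$, $\psi(4160)$ and $\psi(4415)$ we take $(M,\Gamma)=(4039,80)$, $(4191,70)$ and $(4421,62)$ MeV from the edition of the Particle Data Group tables \cite{PDG14} used in Ref.~\cite{CLLK}. We test three families, each with $K=7$:

(I) The three charmonia and a cubic continuum. This has seven free complex coefficients in each component, compared with six real parameters in all in Ref.~\cite{CLLK}.

(II) The three charmonia, a quadratic continuum and a $D_1\bar D$ cusp with $E_b=(4290-16i)$ MeV, where the imaginary part accounts for the $D_1$ width.

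(III) Family I, with $\psi(4160)$ replaced by an arbitrary pole of mass $M\le M_c=4200$ MeV.

Each test uses a point $E_0$ on the peak, one point $E_\pm$ on each flank, and five common outer points. The weights and ceilings are listed in Table~\ref{res}. For the five rows of family II, Eq.~(\ref{cusp}) gives $\zeta=4361-93i$, $4357-89i$, $4355-87i$, $4359-91i$ and $4349-84i$ MeV. For the three rows of family III we choose
\[
p_i\propto\frac{\tilde\lambda_i\sqrt{\hat\sigma_i}}{|E_i-M_c+i\gamma|},\qquad \gamma=25,\ 32,\ 32\ {\rm MeV}.
\]
Then $[\sum_ip_i(E_i-M_c)^2]^{1/2}=26.05$, $26.18$ and $35.63$ MeV. These lie below $E_0-M_c=26.3$, $26.3$ and $35.7$ MeV, as Eq.~(\ref{p}) requires.

Every ceiling in Table~\ref{res} lies below the measured value. We add the linear inequalities of each mode with unit weights, so that points shared between rows are accounted for in $\delta$. The two modes are statistically independent, and their contributions to Eq.~(\ref{chi}) add:
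\begin{equation}
\begin{array}{cccc}
 & \Delta_{\pi^+\pi^-}\ ({\rm pb}) & \Delta_{\pi^0\pi^0}\ ({\rm pb}) & \\[2pt]
{\rm I} & 59.0\pm8.2 & 22.6\pm3.1 & \chi^2\ge104,\\
{\rm II} & 46.7\pm9.2 & 17.6\pm3.5 & \chi^2\ge50,\\
{\rm III} & 28.5\pm6.4 & 8.75\pm2.49 & \chi^2\ge32.
\end{array}
\label{main}
\end{equation}
This is our main result. It shows that (1) no choice of couplings, phases or cubic continuum lets the three charmonia produce the peak; (2) the $D_1\bar D$ cusp does not repair family II, however strong it is; and (3) in family III, no width allows a pole at or below 4200 MeV to appear as the observed peak. The last point contradicts the picture of $Y(4260)$ as a $\psi(4160)$ displaced by interference.

The bounds correspond to about 10, 7 and 5.7 standard deviations. These significances are local, because the energies were chosen by inspecting the data. The inequalities (\ref{main}) themselves hold however the energies were chosen, and a better choice can only raise them. We have treated the systematic errors, about 6\% and 7\% \cite{BES17,BES20}, as common scale factors. For comparison, the data exceed the ceilings of family I by 27--40\%.

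The dependence on the input poles follows directly from Eq.~(\ref{w}). The newer $\psi(4415)$ parameters $(4415,110)$ MeV \cite{PDG24} raise the ceilings of family I by at most 1.1 pb. If $\psi(4160)$ is also moved to $(4196,60)$ MeV, one standard deviation in each parameter, the bound falls from 104 to 56. This sensitivity is the reason for testing family III. Family II has been evaluated only at the central values.

We next ask what a nonpolynomial continuum would have to look like. Take the third row of family I, where $\sqrt{\hat\sigma_0}-\hat U=(1.18\pm0.28)$ pb$^{1/2}$, and let $F$ have four continuous derivatives. Because the weights annihilate cubics, we may subtract from $F$ in Eq.~(\ref{rem}) the cubic $Q$ that matches it at $E_-$, $E_0$, $E_+$ and 4085.5 MeV. The standard interpolation estimate \cite{deBoor} is $\|F(E)-Q(E)\|\le|\omega(E)|\max\|F^{(4)}\|/24$, where $\omega$ is the monic quartic vanishing at these four energies. The maximum is over 3.80--4.60 GeV. Since $\sum_i\lambda_i|\omega(E_i)|/24=7.1\times10^{-6}$ GeV$^4$, we obtain
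\begin{equation}
\max\|F^{(4)}\|\ge(1.7\pm0.4)\times10^{5}\ {\rm pb}^{1/2}\,{\rm GeV}^{-4}.
\label{smooth}
\end{equation}
The continuum of Ref.~\cite{CLLK} is $G=gu^2e^{-au^2}$, where $u$ is the energy above threshold and $a=1.9$ GeV$^{-2}$. Its fourth derivative is largest at $u=0$, so $|G^{(4)}|\le24\,e\,a^2G_{\max}\simeq236\,G_{\max}$ GeV$^{-4}$. To satisfy Eq.~(\ref{smooth}), this continuum alone would have to peak near $0.5\ \mu$b. Lowering the right side by three standard deviations still requires about 40 nb, several hundred times the measured peak.

Finally, we apply the same test to $Y(4360)$ in $\pi^+\pi^-\psi(3686)$ \cite{BES21}. We include $\psi(4160)$, $\psi(4415)$, a $Y(4220)$ with $(M,\Gamma)=(4221.4,41.8)$ MeV \cite{BES22}, and a linear continuum, so that $K=5$. At 4007.6, 4178.4, 4258.0, 4415.6 and 4527.1 MeV the cross sections are $0.4\pm0.5$, $10.2\pm0.4$, $18.1\pm1.0$, $42.7\pm1.3$ and $7.9\pm2.1$ pb, taking the larger error where the errors are asymmetric. At $E_0=4337.4$ MeV the measured value is $52.0\pm2.2$ pb.

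With the $\psi(4415)$ of Ref.~\cite{PDG14}, the weights are 0.217, 0.095, 0.308, 0.410 and 0.433. The ceiling is $31.9\pm2.2$ pb, which the data exceed by 6.5 standard deviations. With the broader $\psi(4415)$ of Ref.~\cite{PDG24}, the weights are 0.202, 0.088, 0.289, 0.672 and 0.459, and the ceiling rises to $53.6\pm3.0$ pb. With these poles, an interference origin of $Y(4360)$ therefore needs either a broad $\psi(4415)$ or a curved continuum. Passing one test does not prove that origin, and we leave the question open. For $Y(4008)$ the BESIII data show no peak to test.

{\it CONCLUSION.---}Interference can distort and displace a peak only within the limit set by Eq.~(\ref{ceil}), and for polynomial continua this limit is exact. It converts a few measured points into a statement about all fits in a family, including those with many incoherent components, a cusp of unknown strength, or a pole of unknown position. The $\pi\pi J/\psi$ data exceed the ceiling in all three families tested. The unified picture of Ref.~\cite{CLLK} thus fails for the core of $Y(4260)$. The failure found in Ref.~\cite{CLM} for one continuum cannot be cured by any cubic continuum, by further partial waves, or by a lighter $\psi(4160)$.

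Our result demands additional rapid energy dependence in the amplitude, but it does not prove that this comes from a pole. The $D_s^*\bar D_s^*$ loop at 4224 MeV proposed in Ref.~\cite{Coito} lies outside the three families. So do triangle singularities and cusps multiplied by resonance propagators. Such terms are constrained only through Eq.~(\ref{rem}). We also make no statement about $Y(4320)$.

We have not used the finer $\pi^+\pi^-J/\psi$ scan of Ref.~\cite{BES22}, which reduces the flank errors that dominate the charged-mode rows of Table~\ref{res}. Applying Eqs.~(\ref{ceil}) and (\ref{mass}) to that scan, and to $\pi^+\pi^-h_c$ and $K^+K^-J/\psi$, is straightforward. We encourage BESIII and Belle II to quote the ceiling whenever a new structure is reported, and to improve the $\psi(4415)$ width, on which the test of $Y(4360)$ depends.

\begin{thebibliography}{99}
\bibitem{review} Z.~Y.~Bai, D.~Y.~Chen, Q.~Huang, X.~Liu, S.~Q.~Luo and J.~Z.~Wang, Unquenched charmonium and beyond, arXiv:2602.19887.
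\bibitem{BaBar1} B.~Aubert {\it et al.} [BaBar Collaboration], Phys.\ Rev.\ Lett.\ {\bf 95}, 142001 (2005).
\bibitem{Belle} C.~Z.~Yuan {\it et al.} [Belle Collaboration], Phys.\ Rev.\ Lett.\ {\bf 99}, 182004 (2007).
\bibitem{BaBar2} B.~Aubert {\it et al.} [BaBar Collaboration], Phys.\ Rev.\ Lett.\ {\bf 98}, 212001 (2007).
\bibitem{CHL} D.~Y.~Chen, J.~He and X.~Liu, Nonresonant explanation for the $Y(4260)$ structure observed in the $e^+e^-\to J/\psi\pi^+\pi^-$ process, Phys.\ Rev.\ D {\bf 83}, 054021 (2011).
\bibitem{CLLK} D.~Y.~Chen, X.~Liu, X.~Q.~Li and H.~W.~Ke, Unified Fano-like interference picture for charmoniumlike states $Y(4008)$, $Y(4260)$ and $Y(4360)$, Phys.\ Rev.\ D {\bf 93}, 014011 (2016).
\bibitem{Fano} U.~Fano, Phys.\ Rev.\ {\bf 124}, 1866 (1961).
\bibitem{BES17} M.~Ablikim {\it et al.} [BESIII Collaboration], Phys.\ Rev.\ Lett.\ {\bf 118}, 092001 (2017); Table III of arXiv:1611.01317.
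\bibitem{BES20} M.~Ablikim {\it et al.} [BESIII Collaboration], Phys.\ Rev.\ D {\bf 102}, 012009 (2020); Table I of arXiv:2004.13788.
\bibitem{BES22} M.~Ablikim {\it et al.} [BESIII Collaboration], Phys.\ Rev.\ D {\bf 106}, 072001 (2022).
\bibitem{CLM} D.~Y.~Chen, X.~Liu and T.~Matsuki, Interference effect as resonance killer of newly observed charmoniumlike states $Y(4320)$ and $Y(4390)$, Eur.\ Phys.\ J.\ C {\bf 78}, 136 (2018).
\bibitem{Detten} L.~von Detten, V.~Baru, C.~Hanhart, Q.~Wang, D.~Winney and Q.~Zhao, How many vector charmoniumlike states lie in the mass range 4.2--4.35 GeV?, Phys.\ Rev.\ D {\bf 109}, 116002 (2024).
\bibitem{Nakamura} S.~X.~Nakamura {\it et al.}, Global coupled-channel analysis of $e^+e^-\to c\bar c$ processes in $\sqrt s=3.75$--$4.7$ GeV, arXiv:2312.17658.
\bibitem{Dong} X.~K.~Dong {\it et al.}, Vector charmonium(-like) states in the energy range of 4.1--4.6 GeV, arXiv:2606.06180.
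\bibitem{Bukin} A.~D.~Bukin, On the ambiguity of the interfering resonances parameters determination, arXiv:0710.5627.
\bibitem{BaiChen} Y.~Bai and D.~Y.~Chen, General mathematical analysis on multiple solutions of interfering resonances combinations, arXiv:1901.01394.
\bibitem{PengLiu} T.~C.~Peng and X.~Liu, Clarifying the puzzling mass shift of the $\psi(4160)$ via a reanalysis of $R$-value data with unquenched charmonium spectroscopy, arXiv:2609.19673.
\bibitem{GL} M.~Gronau and D.~London, Phys.\ Rev.\ Lett.\ {\bf 65}, 3381 (1990).
\bibitem{MR} C.~A.~Micchelli and T.~J.~Rivlin, A survey of optimal recovery, in {\it Optimal Estimation in Approximation Theory} (Plenum, New York, 1977).
\bibitem{BES21} M.~Ablikim {\it et al.} [BESIII Collaboration], Phys.\ Rev.\ D {\bf 104}, 052012 (2021), Table I.
\bibitem{PDG14} K.~A.~Olive {\it et al.} [Particle Data Group], Chin.\ Phys.\ C {\bf 38}, 090001 (2014).
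\bibitem{PDG24} S.~Navas {\it et al.} [Particle Data Group], Phys.\ Rev.\ D {\bf 110}, 030001 (2024).
\bibitem{deBoor} C.~de Boor, Divided differences, Surv.\ Approx.\ Theory {\bf 1}, 46 (2005). The estimate follows from the Genocchi-Hermite formula and holds for vector-valued functions.
\bibitem{Coito} S.~Coito and F.~Giacosa, On the origin of the $Y(4260)$, arXiv:1902.09268.
\end{thebibliography}
\end{document}
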